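# Scalar mass loss in stellar explosion and collapse in the full Brans-Dicke theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much of the scalar mass of a spherical star can survive its explosion or collapse, using the exact Brans-Dicke equations with any $\omega>-3/2$. The matter is arbitrary, subject to the dominant energy condition, and may include thin shells and null radiation. We assume a regular exterior and a complete null infinity, but not that the fields are weak or settle down. At late times the scalar mass is bounded by a multiple of $(M_f-M_H)/(2\omega+3)$, where $M_f$ is the final Bondi mass and $M_H$ is the mass of the black hole, if there is one. For ordinary matter and in a time average, the multiple is 1, which is optimal. The scalar mass is therefore totally radiated when no energy is left outside the black hole. This is a dynamical form of Hawking's theorem. For an explosion we compute the final scalar mass exactly, and find that a surviving core or escaping rest mass prevents its total loss.

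PACS numbers: 04.50.Kd, 04.20.Ex, 04.30.Db

## 1 Introduction

In the Brans-Dicke (BD) theory [1] the active mass of a body is the sum of a tensor mass and a scalar mass $m_S$ [2]. For a weakly gravitating star, $m_S$ is the fraction $1/(2\omega+3)$ of the tensor mass. For a stationary black hole it vanishes, by Hawking's theorem [3,4]. Hamity and Barraco [5] studied the loss of scalar mass in an explosion, modelled by a shell of dust between two Vaidya regions. Using the weak field approximation and a numerical integration, they found that the scalar mass is totally radiated to infinity.

Hawking's theorem concerns the final state and does not say that an evolving system approaches it. That approach has been observed in numerical and perturbative studies of collapse [6–9], and it underlies the scalar memory effect of [10]. The closest theorems concern a scalar field with no source. Christodoulou [11] proved that the field at null infinity tends to zero in the spherical collapse of a pure scalar field. Dafermos and Rodnianski [12] obtained decay rates outside a non-extremal black hole, allowing also a Maxwell field. We know of no such result for general matter, whose trace is a source of the scalar field.

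We obtain two results in the exact theory. Let $T$ be the trace of the matter tensor and $\rho$ its rest energy density. If $|T|\le k\rho$ at late times, then

$$\limsup_{u\to\infty}|m_S(u)|\le\frac{\pi}{2}\,\frac{k\,(M_f-M_H)}{2\omega+3}. \tag{1}$$

The factor $\pi/2$ can be dropped in a time average. The dominant energy condition alone allows $k=4$, ordinary matter has $k=1$, and traceless matter has $k=0$.

Second, if the star leaves a core and ejects rest masses $\mu$ with final rapidities $\chi$, then

$$\lim_{u\to\infty}m_S(u)=\frac1{2\omega+3}\Big(N+\sum\mu\,\frac{\chi}{\sinh\chi}\Big). \tag{2}$$

Here $N$ is the redshifted integral of $-T$ over the core.

In section 2 we collect the field equations, and in section 3 we include thin shells. Section 4 describes the model and derives the geometric estimates. The use of the Hawking mass to control null fluxes and the geometry at large radius is taken from [11–13]. To this we add an estimate of the source along the level curves of the mass. In section 5 we combine that estimate with Gauss's law, which is exact in the strong field region, and prove (1) and (2). Section 6 gives a particular solution showing that the averaged bound is optimal. In the last section we compare our results with [5].

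## 2 The field equations

Let $\tilde g$ and $\tilde T_{ab}$ be the metric and the matter tensor in the Jordan-Fierz representation, with signature $(-+++)$. Let $\Phi$ be the BD field, in units such that $\Phi\to1$ at infinity. Put

$$\alpha=(2\omega+3)^{-1/2},\qquad \Phi=e^{2\alpha\phi},\qquad g=\Phi\tilde g,\qquad T_{ab}=\Phi^{-1}\tilde T_{ab}.$$

In this Einstein representation the BD equations are

$$G_{ab}=2\partial_a\phi\,\partial_b\phi-g_{ab}\,\partial^c\phi\,\partial_c\phi+8\pi T_{ab},\qquad \Box\phi=4\pi\alpha T. \tag{3}$$

In spherical symmetry we write

$$ds^2=-\Omega^2du\,dv+r^2dS^2,\qquad d\mathcal V=2\pi\Omega^2r^2\,du\,dv, \tag{4}$$

where $d\mathcal V$ is the volume element integrated over the spheres. Subscripts on scalar functions denote derivatives. With $\nu=r_u$ and $\lambda=r_v$, define the Hawking mass $m$ and the functions $\kappa,\gamma$ by

$$1-\frac{2m}{r}=-\frac{4\lambda\nu}{\Omega^2},\qquad \kappa=-\frac{\Omega^2}{4\nu}=\frac{\lambda}{1-2m/r},\qquad \gamma=\frac{\Omega^2}{4\lambda}=\frac{-\nu}{1-2m/r}. \tag{5}$$

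The Einstein equations give (cf. [13])

$$\partial_v\ln\gamma=\frac r\lambda(\phi_v^2+4\pi T_{vv}),\qquad \partial_u\ln\kappa=\frac r\nu(\phi_u^2+4\pi T_{uu}), \tag{6}$$

$$m_v=\frac{r^2}{2\kappa}(\phi_v^2+4\pi T_{vv})+\frac{2\pi r^2}{\gamma}T_{uv},\qquad -m_u=\frac{r^2}{2\gamma}(\phi_u^2+4\pi T_{uu})+\frac{2\pi r^2}{\kappa}T_{uv}, \tag{7}$$

$$U:=\frac{r_{uv}}{r}=-\frac{\Omega^2m}{2r^3}+4\pi T_{uv}. \tag{8}$$

Put $\psi=r\phi$, and define $\sigma$ by $2r\sigma\,du\,dv=-\alpha T\,d\mathcal V$. The wave equation then has the two forms

$$\psi_{uv}=U\psi+\sigma,\qquad \partial_u(r^2\phi_v)+\partial_v(r^2\phi_u)=2r\sigma. \tag{9}$$

The dominant energy condition implies $T_{uu},T_{uv},T_{vv}\ge0$. Let $\rho$ be the infimum of the energy density over all radially moving observers:

$$\rho=\frac{2}{\Omega^2}\Big(T_{uv}+\sqrt{T_{uu}T_{vv}}\Big). \tag{10}$$

For a fluid this is the rest energy density. The tangential pressure obeys $|p_\perp|\le\rho$, and $T=-4T_{uv}/\Omega^2+2p_\perp$, so $|T|\le4\rho$. A fluid with $0\le p\le2\rho/3$ has $|T|\le\rho$. This remains true when radiation is added, since that leaves $T$ unchanged and cannot decrease $\rho$.

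Where $\nu<0<\lambda$, eq. (7) shows that $m_v\ge0\ge m_u$. Eqs. (6) and (7) also give

$$r^2\phi_v^2\le2\kappa\, m_v,\qquad r^2\phi_u^2\le2\gamma\,|m_u|, \tag{11}$$

$$0\le\partial_v\ln\gamma\le\frac{2m_v}{r-2m},\qquad 0\le-\partial_u\ln\kappa\le\frac{2|m_u|}{r-2m}, \tag{12}$$

$$4\pi r^2T_{uv}\le\min(2\gamma\, m_v,\;2\kappa\,|m_u|). \tag{13}$$

Applying the Cauchy-Schwarz inequality to the product of the two equations (7), we find $\sqrt{\kappa\gamma\, m_v|m_u|}\ge2\pi r^2(T_{uv}+\sqrt{T_{uu}T_{vv}})$. That is,

$$\rho\,d\mathcal V\le2\sqrt{\kappa\gamma}\,\sqrt{m_v|m_u|}\;du\,dv. \tag{14}$$

## 3 Singular hypersurfaces

On a timelike shell $v=z(u)$ the matter tensor contains a term $S_{ab}\,\delta(v-z(u))$. The functions $r,\Omega,\phi$ are continuous there, and the junction conditions [14,15] say that (3) holds in the sense of distributions. In particular (8) and (9) hold in that sense, and the jumps from inside to outside satisfy

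$$[\lambda]=-4\pi rS_{vv},\qquad[\nu]=4\pi rS_{uv},\qquad S_{uv}=z'S_{vv},\qquad S_{uu}=z'S_{uv}.$$

Interpolate $\lambda$ and $\nu$ linearly across the jump with a parameter $\zeta\in[0,1]$, and define $m,\kappa,\gamma$ by (5). Direct differentiation shows that (6) and (7), without the $\phi$ terms, hold after the replacements

$$\partial_v\to\frac{d}{d\zeta},\qquad \partial_u\to-z'\frac{d}{d\zeta},\qquad T_{ab}\to S_{ab}.$$

Integrating over $\zeta$ gives (12)–(14) for the singular parts, with $\kappa$ and $\gamma$ between their one-sided values. The singular part of $\sqrt{m_v|m_u|}\,du\,dv$ is $[m]\sqrt{du\,dv}$, taken along the shell. All the integral estimates below therefore apply to shells.

## 4 The model

### 4.1 General characteristics of the model

We consider the region $\mathcal Q$ that lies to the future of an outgoing light cone $u=0$ and can send signals to infinity. We make the following assumptions throughout.

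- Every outgoing ray of $\mathcal Q$ starts on an inner boundary and reaches $r=\infty$. This boundary is a regular centre or, if a black hole is present from the start, an ingoing light ray. Thus $r\le r_{\rm in}$ on it, for some constant $r_{\rm in}$.
- In $\mathcal Q$ we have $\nu<0<\lambda$ and $m\ge0$. The functions $r,\phi$ are $C^2$ and $\Omega$ is $C^1$, except across finitely many smooth timelike shells that avoid the centre.
- The matter satisfies the dominant energy condition.
- On $u=0$, the mass $m$ has a finite limit $M>0$ and $\psi$ has finite total variation. This holds, for example, if the star is initially surrounded by a static Brans solution.
- Null infinity is complete: the Bondi time defined below takes all values in $[0,\infty)$.

The geometric assumptions are the usual ones for the exterior of a spherical collapse. For many matter models, completeness follows from the presence of one trapped surface [13]. We assume nothing about the size of $2m/r<1$ or about an approach to equilibrium.

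By monotonicity $0\le m\le M$. By (12), $\gamma$ has a finite positive limit along each outgoing ray. The *Bondi time* is the coordinate $u$ for which this limit equals $1/2$.

The Bondi (tensor) mass $M(u)=\lim_{v\to\infty}m(u,v)$ decreases to a limit $M_f$. We also define

$$M_H=\lim_{s\to\infty}\ \inf_{v\ge s}m\ \le M_f,$$

where $v\to\infty$ means ever later ingoing rays. If all these rays reach the centre, then $M_H=0$. If there is a black hole, $M_H$ is the final Hawking mass on its event horizon.

We shall show that $q(u)=\lim_{v\to\infty}\psi(u,v)$ exists. Then $\Phi=1+2m_S/r+o(1/r)$, where

$$m_S(u)=\alpha\,q(u)$$

is the scalar mass. It is the quantity $f/2$ of [5].

### 4.2 The near and far zones

From now on $C$ denotes absolute constants, and $O(X)$ denotes a quantity bounded by $CX$. Fix $R_0>\max(r_{\rm in},M/\varepsilon_0)$, where $\varepsilon_0$ is a sufficiently small absolute constant. For $R\ge R_0$ put $\varepsilon=M/R$, and let $\Gamma$ be the timelike curve $r=R$. We exclude the countably many radii at which a shell spends a set of times of positive measure.

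Integrating (12) from infinity gives $2\gamma=1+O(\varepsilon)$ in $r\ge R$. Hence $-\nu$ is bounded below there, and every ingoing ray starting in this region reaches $\Gamma$. We label these rays so that

$$v=u\quad\text{on }\Gamma.$$

The changes of $u$ and $v$ just made are locally bi-Lipschitz and preserve the relations of section 2. We call $v\ge u$ the *far zone* and $0\le v\le u$ the *near zone*.

On $\Gamma$ we have $\lambda=-\nu$, and so $\kappa=\gamma$. The monotonicity in (12) then gives

$$\gamma\le\tfrac12\ \text{ everywhere},\qquad \kappa\le\tfrac12\ \text{ in the near zone}. \tag{15}$$

In the far zone, integration of (12) from $\Gamma$, together with (5), gives

$$2\gamma,\ 2\kappa,\ 2\lambda,\ -2\nu,\ \Omega^2=1+O(\varepsilon),\qquad 2r=(1+O(\varepsilon))(v-u+2R). \tag{16}$$

By (8) and (13), in the far zone

$$|U|\le \frac{CM}{r^3}+\frac{C\min(m_v,|m_u|)}{r^2}.$$

The integral of $|U|$ along either radial null ray running from $(u,v)$ towards larger $r$ is therefore at most $CM/r^2$, where $r=r(u,v)$. Integrating the bound for outgoing rays once more in $u$, we obtain

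$$\int_0^u|U(u',v)|\,du'\le\frac{CM}{r^2},\qquad \int_0^u\!\!\int_v^\infty|U|\,dv'du'\le\frac{CM}{r}. \tag{17}$$

Finally, consider a radial null segment in $v\ge0$ of coordinate length at most $\ell$. Eqs. (11), (15), (16) and the Cauchy-Schwarz inequality give

$$\int r\,|d\phi|\le C\sqrt{M\ell}. \tag{18}$$

This holds however strong the field is along the segment.

### 4.3 Integrals of the energy density

For a Borel function $w(u,v)\ge0$ define

$$\|w\|=\sup\int w\,\sqrt{du\,dv}, \tag{19}$$

where the supremum is over causal curves, that is, curves along which neither $u$ nor $v$ decreases. This norm is monotone and subadditive in $w$.

**Lemma 1.** *Let $E$ be a Borel subset of $\mathcal Q\cap\{v\ge0\}$ on which the values of $m$ lie in an interval of length $\delta$. Then*

$$\int_Ew\rho\,d\mathcal V\le(1+C\varepsilon)\,\delta\,\|w\|.$$

*Proof.* Let $L_c$ consist of the regular points where $m=c$ and $dm\ne0$, together with the shell points where $m$ jumps strictly across $c$.

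Suppose that two points of $L_c$ were spacelike separated. The null rectangle having them as opposite corners lies in $\mathcal Q$, and monotonicity forces $m=c$ in its interior. This contradicts the definition of $L_c$. Hence $L_c$ lies on a single causal curve.

At a regular point the unit tangent to $L_c$ in the $(u,v)$ plane is $(m_v,|m_u|)/|\nabla m|$. The coarea formula, with the shell terms given in section 3, yields

$$\int_Ew\sqrt{m_v|m_u|}\,du\,dv=\int dc\int_{L_c\cap E}w\sqrt{du\,dv}\le\delta\|w\|.$$

Now use (14)–(16). ∎

Put $y=v+2R$. Let $K_t=1/|y-u|$ when $t$ lies strictly between $u$ and $y$, and $K_t=0$ otherwise. For an open interval $J$, let $W_J(u,v)$ be the mean value of $1_J/|J|$ between $u$ and $y$.

**Lemma 2.** *For $h_1,h_2\ge0$ we have $\|\sqrt{h_1(u)h_2(v)}\|\le(\int h_1\int h_2)^{1/2}$. Moreover $\|K_t\|\le\pi/2$ and $\|W_J\|\le\pi/2$.*

*Proof.* The first claim is the Cauchy-Schwarz inequality along the curve.

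A causal curve meets at most one of the quadrants $u<t<y$ and $y<t<u$. By symmetry it suffices to treat the first. There the function

$$\Theta=\arctan\sqrt{\frac{y-t}{t-u}}\in(0,\pi/2)$$

satisfies $\Theta_u,\Theta_y>0$ and $4\Theta_u\Theta_y=K_t^2$. Hence $K_t\sqrt{du\,dy}\le\Theta_u\,du+\Theta_y\,dy=d\Theta$ along the curve, which gives $\|K_t\|\le\pi/2$.

Off the line $y=u$, the function $W_J$ is the average of $K_t$ over $t\in J$. This proves the last claim for curves that meet the line in a set of measure zero. Any other curve has arbitrarily small translates with that property. Since $W_J$ is lower semicontinuous, Fatou's lemma completes the proof. ∎

## 5 The scalar mass

### 5.1 A balance law

For $t\ge0$ and $\ell\ge R$, let $I=[t,t+\ell]$ and $\Delta=\mathcal Q\cap\{t\le v\le u\le t+\ell\}$. Define the weight

$$w_t=\frac1\ell\ \text{ on }\Delta,\qquad w_t=\frac{|[u,v]\cap I|+2R\,1_I(v)}{2r\ell}\ \text{ for }v>u, \tag{20}$$

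and put $w_t=0$ elsewhere. It vanishes for $v<t$.

Let $J(t)=(t,t+\ell+2R)$. On $\Delta$ we have $W_{J(t)}=1/|J(t)|$. For $v>u$ the numerator in (20) is at most $|[u,y]\cap J(t)|$. Thus (16) gives

$$w_t\le(1+C\varepsilon)(1+2R/\ell)\,W_{J(t)}. \tag{21}$$

Let $D(t)$ be the variation of $\psi$ on the part $r\ge\max(R_0,t/4)$ of the initial cone. It tends to zero as $t\to\infty$, and by (16) it bounds $\int_t^\infty|\psi_v(0,v)|\,dv$.

**Proposition.** *There is a constant $P>0$, depending only on $\alpha$, $R_0$ and the data on $u=0$, such that $|\psi|\le P$ in $r\ge R_0$. The limit $q$ exists. For all $t\ge0$ and $\ell\ge R\ge R_0$,*

$$\Big|q(t)+\alpha\int w_tT\,d\mathcal V\Big|\le C\Big(\frac{PM}{R}+R\sqrt{\frac M\ell}+D(t)\Big)+\sqrt{\ell\,\big(M(t)-M(t+\ell)\big)}. \tag{22}$$

*Proof.* Write $\psi_\Gamma(t)=\psi(t,t)$, and let $P(t)$ be the supremum of $|\psi|$ over the part $u\le t$ of the far zone.

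*The far zone.* Integrating the first equation (9), we have for $v\ge u$

$$\psi(u,v)=\psi_\Gamma(u)+\int_u^v\psi_v(0,v')\,dv'+\int_0^u\!\!\int_u^v(U\psi+\sigma)\,dv'du'. \tag{23}$$

On the domain of the double integral, $|\sigma|\,du'dv'\le C\alpha K_{u+R}\,\rho\,d\mathcal V$. By Lemmas 1 and 2 the integral of $|\sigma|$ is at most $C\alpha M$. By (17) the integral of $|U|$ is at most $C\varepsilon$.

Take the supremum of (23) over a bounded range of $v$, absorb the term in $U$, and let the range grow. This gives

$$P(t)\le2\Big(\sup_{[0,t]}|\psi_\Gamma|+D(0)+C\alpha M\Big)<\infty. \tag{24}$$

In particular the integrals in (23) converge absolutely as $v\to\infty$, so $q$ exists.

Two points of $\Gamma$ can be joined by two null segments lying in $r\ge R$. Therefore (18) gives

$$|\psi_\Gamma(t_2)-\psi_\Gamma(t_1)|\le C\sqrt{M\ell}\qquad\text{for }|t_2-t_1|\le\ell. \tag{25}$$

*The near zone.* Integrate the second equation (9) over $\Delta$. The boundary of $\Delta$ consists of a piece of $\Gamma$, two null segments in $r\le R$, and possibly a piece of the centre. The centre carries no flux, and (18) bounds the flux through the null segments. Hence

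$$\int_IR^2(\phi_u-\phi_v)\big|_\Gamma\,dt'=-\alpha\int_\Delta T\,d\mathcal V+O\big(R\sqrt{M\ell}\big).$$

On $\Gamma$ we have the identities

$$R^2(\phi_u-\phi_v)=2\lambda\psi_\Gamma+R\,\psi_\Gamma'-2R\,\psi_v,$$

$$\psi_v(t',t')=\psi_v(0,t')+\int_0^{t'}(U\psi+\sigma)(u,t')\,du.$$

We use (16) for $2\lambda$, (25) for the integral of $\psi_\Gamma'$, and the first bound (17) for $U$. The result is

$$\int_I\psi_\Gamma\,dt'=-\alpha\int_\Delta T\,d\mathcal V+2R\iint_{u<v,\;v\in I}\sigma\,du\,dv+O\Big(\varepsilon\ell P(t+\ell)+R\sqrt{M\ell}+R\,D(t)\Big). \tag{26}$$

*Boundedness.* Take $\ell=R=R_0$. The two source terms in (26) are together bounded by $\alpha\ell\int w_t|T|\,d\mathcal V$. By (21) and the lemmas, this is at most $C\alpha M\ell$. Eqs. (25) and (26) then give

$$|\psi_\Gamma(t+\ell)|\le C\big(\alpha M+\sqrt{MR_0}+D(0)\big)+C\varepsilon_0P(t+\ell).$$

For times less than $\ell$, (25) gives $|\psi_\Gamma|\le|\psi(0,0)|+C\sqrt{MR_0}$. Insert these bounds in (24). If $\varepsilon_0$ is small, the term containing $P$ can be absorbed, and we obtain for all $t$

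$$P(t)\le P:=C\big(|\psi(0,0)|+D(0)+\alpha M+\sqrt{MR_0}\big).$$

The same $P$ serves for every larger $R$, since the far zone then shrinks.

*The balance law.* Let $v\to\infty$ in (23), average over $u\in I$, and substitute (26). The source terms combine into the weight (20). Since $\ell\ge R$, we get

$$\frac1\ell\int_Iq\,dt'=-\alpha\int w_tT\,d\mathcal V+O\Big(\varepsilon P+R\sqrt{M/\ell}+D(t)\Big).$$

For $t'\in I$ and large $v$, eqs. (11) and (15) give

$$r(t',v)\,|\phi(t',v)-\phi(t,v)|\le\sqrt{\ell\,\big(m(t,v)-m(t',v)\big)}.$$

Also $0\le r(t,v)-r(t',v)\le\ell/2$. Letting $v\to\infty$, we see that $|q(t')-q(t)|$ is bounded by the last term of (22). This proves the proposition. ∎

For fixed $\ell$ that last term tends to zero as $t\to\infty$, because $M(t)$ converges. The remaining error vanishes if we take the limits in the order $t\to\infty$, $\ell\to\infty$, $R\to\infty$.

### 5.2 The late time bound

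**Theorem 1.** *Suppose that $|T|\le k\rho$ when $u$ and $v$ are both sufficiently large, which is always true with $k=4$. Then (1) holds, and*

$$\limsup_{a\to\infty}\int_0^\infty|m_S(t)|\,\frac{a\,dt}{(t+a)^2}\le\frac{k\,(M_f-M_H)}{2\omega+3}. \tag{27}$$

*In particular, $m_S(u)\to0$ if $M_f=M_H$ or if the matter is traceless at late times. Whenever $m_S$ has a limit, its modulus is bounded by the right side of (27).*

*Proof.* Fix $R$, $\ell$ and a large $s$, and let $\mathcal Q_s=\mathcal Q\cap\{u\ge s,\ v\ge s\}$. On $\mathcal Q_s$ the values of $m$ lie in an interval of length

$$\delta(s)=M(s)-\inf_{v\ge s}m,$$

and $\delta(s)\to M_f-M_H$ as $s\to\infty$.

For $t>s$, the part of the support of $w_t$ outside $\mathcal Q_s$ lies in $u\le s$, $v\ge t$. There $w_t\le C/(v-s)$ by (21). By Lemmas 1 and 2, this part contributes at most $CM\sqrt{s/(t-s)}$ to $\int w_t|T|\,d\mathcal V$. Thus (21) and (22) give, as $t\to\infty$,

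$$|q(t)|\le\alpha k(1+C\varepsilon)\Big(1+\frac{2R}{\ell}\Big)\int_{\mathcal Q_s}W_{J(t)}\,\rho\,d\mathcal V+C\Big(\varepsilon P+R\sqrt{\frac M\ell}\Big)+o(1). \tag{28}$$

The integral is at most $(1+C\varepsilon)(\pi/2)\,\delta(s)$. Now let $t$, $s$, $\ell$ and $R$ tend to infinity, in that order. Since $m_S=\alpha q$ and $\alpha^2=1/(2\omega+3)$, this proves (1).

For (27), put $h(t)=a/(t+a)^2$ and $L=\ell+2R$, and take $a>L$. Since $h$ is decreasing, for $z\ge0$ we have

$$\frac1L\int_0^\infty h(t)\,1_{J(t)}(z)\,dt\le h(z-L).$$

Taking the mean over $z$ between $u$ and $y$, we find for $u,v\ge0$

$$\int_0^\infty h(t)\,W_{J(t)}\,dt\le\frac{a}{(u-L+a)(y-L+a)}=\sqrt{h(u-L)\,h(y-L)}.$$

By Lemma 2, the norm of this function, restricted to $u,v\ge0$, is at most $a/(a-L)$.

Multiply (28) by $h$, integrate over $t$, and apply Lemma 1. Since $|q|\le P$, any bounded range of $t$ contributes nothing as $a\to\infty$, and neither does the term $o(1)$. Letting $a$, $s$, $\ell$ and $R$ tend to infinity, in that order, proves (27). ∎

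If all the matter with nonzero trace has crossed the horizon or turned into radiation by some advanced time, the loss can be made quantitative.

**Corollary.** *If $T=0$ to the future of some ingoing ray, then for all large $t$*

$$|q(t)|\le C\,P^{1/3}M^{1/2}\big(M(t)-M_f\big)^{1/6}+C\,D(t).$$

*Proof.* Increasing $R$ moves the ray $v=t$ to the future. So for large $t$ the integral in (22) vanishes for every $R\ge R_0$. Take a small $E>M(t)-M_f$ and choose

$$R=(PM)^{2/3}(ME)^{-1/6},\qquad \ell=R\sqrt{M/E}.$$

Then $\ell\ge R\ge R_0$, and each error term in (22) other than $D(t)$ is $O(P^{1/3}M^{1/2}E^{1/6})$. Let $E$ decrease to $M(t)-M_f$. ∎

### 5.3 The final scalar mass of an explosion

We now describe an explosion. Suppose that there is a radius $R_c$ such that, to the future of some ingoing ray, the following two conditions hold.

- **The core.** Either $T=0$ in $r\le R_c$, in which case we put $N=0$, or there is a persistent core. In the second case, light travels from any fixed radius to the centre in a bounded interval of Bondi time, and for every $\ell$
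$$\lim_{t\to\infty}\int_{r\le R_c,\ t<u<t+\ell}(-T)\,d\mathcal V=N\ell.$$
- **The ejecta.** In $r>R_c$ the trace is carried by a family of radial timelike world lines, labelled by $\xi$:
$$-T\,d\mathcal V=\int\mu_\xi(\tau)\,d\tau\,d\varpi(\xi).$$
Here $\tau$ is proper time, $\varpi$ is a finite measure, and the $\mu_\xi$ are uniformly bounded. Along each line $r\to\infty$, $\mu_\xi\to\mu_\xi^\infty$ and $dr/d\tau\to\sinh\chi_\xi<\infty$.

For a static core, $N=\int(-T)\sqrt{-g_{tt}}\,dV$, with $t$ normalized at infinity. For dust, $\mu$ is the rest mass. Traceless radiation may be present everywhere.

**Theorem 2.** *Under these conditions,*

$$\lim_{u\to\infty}m_S(u)=\frac1{2\omega+3}\Big(N+\int\mu_\xi^\infty\,\frac{\chi_\xi}{\sinh\chi_\xi}\,d\varpi(\xi)\Big), \tag{29}$$

*where $\chi/\sinh\chi=1$ at $\chi=0$. If the condition on the core is replaced by $T\le0$ in $r\le R_c$, then $\liminf m_S$ is at least the right side of (29) with $N=0$.*

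*Proof.* Take $R>R_c$. We evaluate the integral in (22) as $t\to\infty$.

*The core.* Only a persistent core needs an argument. In that case there is a constant $L$, depending on $R$, such that $u-v\le L$ in the near zone at late times. Within $r\le R_c$, the triangle $\Delta$ and the slab $t<u<t+\ell$ then differ by a subset of $[t,t+L]\times[t-L,t]$. By Lemmas 1 and 2, the integral of $|T|$ over that subset is at most $CML$. The core therefore contributes $N+O(ML/\ell)+o(1)$ to $\int w_t(-T)\,d\mathcal V$.

*The ejecta.* Fix one world line and denote $d/d\tau$ by a dot. The numbers $2\lambda\dot v$ and $-2\nu\dot u$ have difference $2\dot r$ and product $1-2m/r$. They therefore tend to $e^{\chi}$ and $e^{-\chi}$. By (16), at late times

$$\dot v=(1+O(\varepsilon))\,e^{\chi},\qquad \dot u=(1+O(\varepsilon))\,e^{-\chi}.$$

As $t\to\infty$, the support of $w_t$ meets the line only at large $\tau$. The term $2R\,1_I(v)$ in (20) then contributes at most $CR/\min r$, which tends to zero. The other term contributes the average over $t'\in I$ of

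$$\int_{u<t'<v}\frac{d\tau}{2r}.$$

On this segment put $x=(t'-u)/2r$. It starts at $1+O(\varepsilon)+o(1)$, ends at $0$, and satisfies

$$-2r\dot x=\dot u+2x\dot r=(1+O(\varepsilon))\,e^{-\chi}+2x\sinh\chi+o(1)>0.$$

Using $x$ as the integration variable, we obtain

$$\int w_t\,d\tau=\int_0^1\frac{dx}{e^{-\chi}+2x\sinh\chi}+O(\varepsilon)+o(1)=\frac{\chi}{\sinh\chi}+O(\varepsilon)+o(1).$$

On every world line $d\tau=\Omega\sqrt{du\,dv}$, and $\Omega^2\le4\kappa\gamma\le1+C\varepsilon$. Hence $\int w_t\,d\tau\le C\|w_t\|\le C$, uniformly in $\xi$ and $t$. Dominated convergence therefore allows us to integrate over $\xi$.

Now let $t$, $\ell$ and $R$ tend to infinity in (22), in that order. This gives (29). If only $T\le0$ is known in the core, its contribution is nonnegative, which gives the last statement. ∎

In flat spacetime, $\chi/\sinh\chi$ is the angular average of the boosted Coulomb field that enters the scalar memory effect [16]. Theorem 2 shows that this factor is exact in the nonlinear theory, whatever strong fields occurred earlier.

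## 6 A particular solution

For a static body, a bound like (27) is suggested by comparing Gauss's law with Tolman's mass formula. We use this comparison to show that the constant in (27) cannot be lowered.

Fix $M>0$ and $0<\theta<1$, and put

$$q=\alpha\theta M,\qquad b=2\sqrt{M^2+q^2},\qquad \beta=2M/b.$$

The static Brans solution in the Einstein representation is [17]

$$ds^2=-F^\beta dt^2+F^{-\beta}dX^2+F^{1-\beta}X^2dS^2,\qquad \phi=-\frac qb\ln F,\qquad F=1-\frac bX.$$

We match it at some $X>b$ to a flat interior with constant $\phi$, through a shell of surface density $\eta$ and pressure $p$. Let $\Lambda=F^{\beta/2}$, and let $n$ be proper radial distance. The junction conditions are

$$[r_n]=-4\pi r\eta,\qquad[\Lambda_n]=4\pi\Lambda(\eta+2p),\qquad[\phi_n]=-4\pi\alpha(\eta-2p).$$

Outside the shell we have

$$r^2\Lambda_n=M,\qquad -r^2\Lambda\phi_n=q,\qquad r\Lambda(1-r_n)=M-Z,$$

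where $Z=\tfrac12(\sqrt X-\sqrt{X-b})^2$. With $A=4\pi r^2\Lambda$, the conditions become

$$A\eta=M-Z,\qquad 2Ap=Z,\qquad q=\alpha(M-2Z).$$

As $X$ runs over $(b,\infty)$, $Z$ decreases from $b/2>M$ to zero. So we can choose $X$ such that $Z=(1-\theta)M/2$, and all three conditions are then solved with $0<2p<\eta$.

This solution satisfies the assumptions of section 4.1, with $k=1$, $M_f=M$ and $M_H=0$. Its scalar mass is

$$m_S=\frac{\theta M}{2\omega+3}.$$

Letting $\theta\to1$ shows that (27) is optimal for every $\omega>-3/2$, even among static bodies with positive pressure.

## 7 Final comments

The ratio $1/(2\omega+3)$ found in the weak field model of [5] has an exact meaning in the full theory. It is the largest scalar mass that ordinary matter can sustain at late times, on average, per unit of energy left outside the black hole. When that energy vanishes, or the remaining matter is traceless, the scalar mass is totally radiated. No stationary end state and no condition on the surface gravity are needed.

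An explosion does not in general lose all of its scalar mass. In Theorem 2, with $N\ge0$ and $\mu\ge0$, the loss is total if and only if $N=0$ and no rest mass escapes. The loss reported in [5] therefore cannot be permanent if the central body is an ordinary star. In that model the outgoing part of the interior scalar field is held constant, so the wave sent inwards by the shell never returns. For ejecta moving at $10^4$ km/s, the factor $\chi/\sinh\chi$ differs from 1 by about $2\times10^{-4}$, so they keep nearly all of their scalar mass.

The proof of Theorem 1 uses the coupling only through a bound on the source. It therefore applies to any massless scalar-tensor theory whose coupling function satisfies $|\alpha(\phi)|\le\alpha_0$ in $\mathcal Q$. The conclusions then bound $|q|$, with $\alpha_0$ in place of $1/(2\omega+3)$.

The results are restricted to spherical symmetry. Regularity of the exterior and completeness of null infinity are hypotheses, which we have not proved for any particular matter model. For a source-free field, the decay rates of [12] are stronger than our Corollary where they apply. We do not know whether the factor $\pi/2$ in the pointwise bound (1) is needed.
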